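\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend,ruled,linesnumbered]{algorithm2e}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RA}{\textsc{Random Access}}
\newcommand{\iv}[1]{[0\,.\,.\,#1)}
\newcommand{\len}[1]{\lVert #1\rVert}
\newcommand{\rhs}{\mathsf{rhs}}
\newcommand{\ex}{\mathsf{expand}}
\newcommand{\occ}{\mathsf{occ}}
\newcommand{\lvl}{\mathsf{lvl}}
\newcommand{\fl}{\mathsf{flat}}
\newcommand{\head}{\mathsf{head}}
\newcommand{\off}{\mathsf{off}}

\title{Random Access in Grammar-Compressed Strings:\\
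Elementary Proofs of the Optimal Trade-Off}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \RA{} problem, a string $T\in\iv{\sigma}^n$ must be stored so that each
character $T[i]$ can be retrieved quickly. For strings produced by a grammar of
size $g$, Duyster and Kociumaka [arXiv 2026] showed that $\Oh(M)$ words of $w$
bits, where $g\log n<Mw<n\log\sigma$, suffice for query time
\[
\Oh\left(\frac{\log\frac{n\log\sigma}{Mw}}{\log\frac{Mw}{g\log n}}\right),
\]
and that this time is optimal for almost all parameter values. Their data
structure rests on contracting grammars and fusion trees. Their lower bound
rests on two hardness results for lopsided set disjointness.

We give short, self-contained proofs of both theorems. Our data structure does
not balance the grammar. It groups the variables into levels by frequency and
length, and it inlines all productions within each level. It handles run-length
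grammars and has the same deterministic construction time as the original. Our
lower bound is one moment estimate followed by a union bound, and it covers both
nondeterministic and bounded-error query algorithms.
\end{abstract}

\section{Introduction}

A compressed string can stand in for an array only if its characters remain easy
to reach. We study this task for strings given by a \emph{straight-line grammar}
(SLG), an acyclic context-free grammar with one production per
variable.\footnote{We write $\iv{m}=\{0,\ldots,m-1\}$ and index strings from
$0$. Logarithms are binary by default. A running time $\Oh(t)$ means
$\Oh(\max(1,t))$.}

\medskip
\noindent\fbox{\parbox{0.97\linewidth}{%
\textsc{SLG Random Access}\\
\textbf{Parameters:} positive integers $n,g,\sigma$.\\
\textbf{Input:} an SLG of size at most $g$ whose expansion is $T\in\iv{\sigma}^n$.\\
\textbf{Queries:} report $T[i]$ for a given $i\in\iv{n}$.}}
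\medskip

Bille et al.~\cite{BLR15} solved this problem in $\Oh(\log n)$ time and $\Oh(g)$
words. Belazzougui et al.~\cite{BCPT15} reached $\Oh(\log n/\log\log n)$ time in
$\Oh(g\log^\epsilon n)$ words for balanced grammars, and the balancing theorem of
Ganardi, Je\.z, and Lohrey~\cite{GJL21} extended this to all grammars. Verbin and
Yu~\cite{VY13} gave a matching lower bound for a restricted range of parameters.
Duyster and Kociumaka~\cite{DK26} then determined the whole trade-off, apart from
very small grammars and nearly linear space. Their proofs, the only ones we know
of, build on a strong form of grammar balancing~\cite{G21} and on lower bounds
for set disjointness~\cite{P11,WY14}.

\begin{quote}
\emph{Can the optimal trade-off be proved directly, without these tools?}
\end{quote}

We show that it can. The main theorem of~\cite{DK26} is the following upper
bound.

\begin{theorem}[{\cite[Theorem 1.1]{DK26}}]\label{thm:upper}
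Consider a word RAM with word size $w\ge\Omega(\log(n\sigma))$. There is a
deterministic algorithm that takes a size-$g$ SLG for $T\in\iv{\sigma}^n$ and a
value $M$ with $g\log n<Mw<n\log\sigma$, runs in $\Oh(\frac{Mw}{\log n})$ time,
and outputs a data structure of $\Oh(M)$ words with \RA{} time
\[
\Oh\left(\frac{\log\frac{n\log\sigma}{Mw}}{\log\frac{Mw}{g\log n}}\right).
\]
\end{theorem}

The statement presupposes that the terminals of the grammar fit in the given
space, that is, $g\log\sigma\le\Oh(Mw)$. This is automatic for
$\sigma\le n^{\Oh(1)}$.\footnote{The condition is tacit in~\cite{DK26}, where a
stored character is charged $\Oh(\log n)$ bits. It cannot be dropped: for $g=n$,
all $\sigma^n$ strings are valid inputs, whereas $\sigma=n^{\omega(1)}$ would
allow $Mw=o(n\log\sigma)$.} We also reprove the matching lower bound.

\begin{theorem}[{\cite[Theorem 1.2]{DK26}}]\label{thm:lower}
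Fix a constant $\epsilon>0$. Let $n,g,\sigma,M,w,t$ be positive integers with
$n\ge g\ge 25w^{1+\epsilon}\log n$, $n\ge\sigma\ge2$, and
$Mw\ge g\log n\cdot(w\log n)^\epsilon$. If SLG \RA{} with parameters $n,g,\sigma$
has a deterministic, nondeterministic, or bounded-error solution that uses $M$
cells of $w$ bits and $t$ probes per query, then
\[
t\ge\Omega\left(\frac{\log\frac ng}{\log\frac{Mw}{g\log n}}\right)
\ge\Omega\left(\frac{\log\frac{n\log\sigma}{Mw}}{\log\frac{Mw}{g\log n}}\right).
\]
\end{theorem}

\paragraph{Beyond SLGs.}
Like the original, our proof of Theorem~\ref{thm:upper} applies to
\emph{run-length} grammars (RLSLGs), in which a power $B^k$ has unit size. We do
not treat the further queries studied in~\cite{DK26} (weighted access, substring
extraction, rank, and select).

\subsection{Our Techniques}

Duyster and Kociumaka first make the grammar \emph{contracting}, so that lengths
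of variables halve along every edge. To do so, they extend a construction of
Ganardi~\cite{G21} to weights and runs. They then raise the fan-out to
$\Oh(\tau)$, prove that the new productions are locally sparse, and search them
with fusion trees.

We use none of these steps. Assign to each variable a potential, which is roughly
its number of occurrences in the parse tree divided by its length. The potential
never decreases from parent to child. Split its range into \emph{levels}, each
spanning a factor of $\tau$, and inline all productions within each level.
Inlining can in general blow up a grammar exponentially. Here, each production is
copied fewer than $\tau$ times, because $\tau$ copies would multiply the number of
occurrences by $\tau$ and push the variable to another level. A query leaves a
level after one search in an inlined production, and the growth of the potential
pays for that search.

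\paragraph{Lower Bound.}
The reduction in~\cite{DK26} answers a disjointness query by the OR of many
\RA{} queries. It invokes one external lower bound for nondeterministic
algorithms~\cite{WY14} and another for randomized ones~\cite{P11}. In the latter
case, it also needs an adaptive procedure that keeps errors from accumulating. We
replace OR by parity. A short moment calculation shows that a few memory cells
have exponentially small correlation with the parity of a batch of queries. The
correlation is so small that we can let the errors accumulate.

\subsection{Related Work}

Our levels are a variant of the \emph{symmetric centroid decomposition}
of~\cite{GJL21}, which classifies variables by the rounded binary logarithms of
their frequency and length, so that each class consists of disjoint paths. Its
authors remark that it simplifies the data structure of~\cite{BLR15}. Takasaka and
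I~\cite{TI24} and Shibata et al.~\cite{SNYI25} use it in this way to get
$\Oh(\log n)$ query time; these are the closest precursors of our data structure.
Biased searches with telescoping costs come from~\cite{BLR15}, and searching with
evenly spaced sample points is familiar from interpolation search~\cite{MT93} and
also appears in~\cite{DK26}. Packing short strings is standard. What we add is the
inlining of base-$\tau$ classes, which are no longer paths, and the treatment of
frequent and long variables that shrinks the numerator $\log n$.

Our hard strings are a parity version of those in~\cite{VY13}, concatenated as
in~\cite{DK26}. Describing the probes of many queries by a single set of cells is
due to P\u{a}tra\c{s}cu and Thorup~\cite{PT09}. Parities of batches of queries have
been used for dynamic lower bounds~\cite{LWY20}. The moment calculation is the
textbook proof of Khintchine's inequality; Raz~\cite{Raz05} uses high moments
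similarly to analyze extractors.

\subsection{Open Problems}

Our proofs do not settle the main question left in~\cite{DK26}, namely whether
$\Oh(g)$ words of $\Theta(\log n)$ bits always allow $o(\log n)$ query time. We
also do not know whether levels give an equally short route to the constant-delay
iterators of~\cite{DK26}.

\section{Preliminaries}\label{sec:prelim}

We use the standard word RAM, with multiplication and division. In this model,
$\lfloor\log x\rfloor$ can be computed in constant time for a word
$x\ge 1$~\cite{FW93}. We assume $n,\sigma\ge2$.

\paragraph{Straight-Line Grammars.}
A \emph{run} is a power $B^k$, with $k\ge1$, of a variable or a terminal. An RLSLG
has a start variable $S$ and assigns to each variable $A$ a sequence of runs
$\rhs(A)$; adjacent runs may share their symbol. Its size is the total number of
runs. An SLG is the special case in which all exponents are $1$. A variable $B$ in
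$\rhs(A)$ is a \emph{child} of $A$, and $A$ is a \emph{parent} of $B$. This
relation must be acyclic, and its transitive closure defines \emph{descendants}.
For a symbol or a sequence of runs $X$, we write $\ex(X)$ for the string it
derives and $\len X$ for the length of that string, which we call the
\emph{length} of $X$.

Given a grammar of size $g$, we delete the variables that are unreachable or
derive the empty string. We also replace each run $c^k$ of a terminal by $C^k$,
for a fresh variable $C$ with $\rhs(C)=c$. This takes $\Oh(g)$ time and leaves a
grammar of size at most $2g$. Each production is now a single terminal or a
non-empty sequence of runs of variables.

\paragraph{Parse Trees.}
The root of the \emph{parse tree} has label $S$. The children of a node labeled
$A$ spell out $\rhs(A)$, with $k$ children for a run $B^k$. Let $\occ(A)$ be the
number of nodes labeled $A$. All values $\len A$ and $\occ(A)$ can be computed in
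$\Oh(g)$ time, by one bottom-up and one top-down pass over the grammar. If $B$ is a
descendant of $A$, then $\len B\le\len A$ and $\occ(B)\ge\occ(A)$. A set of
variables is an \emph{antichain} if none of them is a descendant of another.

\begin{observation}\label{obs:anti}
The nodes with labels in an antichain $\mathcal X$ are roots of disjoint subtrees
of the parse tree. In particular, $\sum_{A\in\mathcal X}\occ(A)\len A\le n$.
\end{observation}

\section{The Upper Bound: Overview}

Sections~\ref{sec:structure} and~\ref{sec:ub} achieve query time
$\Oh(\log_\tau K)$ in $\Oh(g\tau^2\log n)$ bits, where $b\approx\log_\sigma n$ and
$K\approx n/(gb)$. The square is harmless, since replacing $\tau$ by $\sqrt\tau$
only doubles the time bound. To get $\log_\tau K$ rather than $\log_\tau n$
levels, we confine both frequencies and lengths to a range of ratio $K$.

\paragraph{Frequent and Short Variables.}
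By Observation~\ref{obs:anti}, the topmost variables with at least $K$ occurrences
have total length at most $n/K\approx gb$. We can thus store their expansions
outright, together with those of length at most $b$ (Lemma~\ref{lem:explicit}).

\paragraph{Long Variables.}
The potential treats all lengths above $L=Kb\approx n/g$ as equal. To make up for
this, we sample every $L$th position of each inlined production.
Observation~\ref{obs:anti} also bounds the number of these samples by $\Oh(g)$
(Lemma~\ref{lem:flat}). Between samples, we use a $\tau$-ary search tree
(Lemma~\ref{lem:search}).

\section{The Lower Bound}

An \emph{$(M,w,t)$-structure} encodes each input in $M$ cells of $w$ bits. Its
query algorithm learns about the input only by reading at most $t$ cells,
adaptively. In a \emph{nondeterministic} structure, each execution returns the
correct answer or gives up, and for each input and query some execution does not
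give up. This includes deterministic structures. In a \emph{bounded-error}
structure, the encoding and the query algorithm share a random seed, and each
answer is correct with probability at least $\frac23$.

We write the binary alphabet as $\{\pm1\}$. Let $P,Q,B$ be positive integers, and
let $x$ be an array of signs indexed by $\iv Q\times\iv P\times\iv B$. The string
$V_x$, of length $QB^P$, lists the values
\[
V_x[q,s]=\prod_{p\in\iv P}x_{q,p,s_p}\qquad\text{for }q\in\iv Q,\ s\in\iv B^P,
\]
in lexicographic order of $(q,s)$.

\begin{lemma}\label{lem:grammar}
If $n\ge QB^P$, then $V_x$ is a prefix of a binary string of length $n$ that has
an SLG of size at most $3PQB+4\log n$.
\end{lemma}
\begin{proof}
For $\xi\in\{\pm1\}$, let $A_{q,P}^{\xi}$ be the terminal $\xi$. For $p<P$,
introduce the production
\[
A_{q,p}^{\xi}\to A_{q,p+1}^{\xi x_{q,p,0}}\cdots A_{q,p+1}^{\xi x_{q,p,B-1}},
\]
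where superscripts are labels. By induction, $A_{q,p}^\xi$ lists the values
$\xi\prod_{p'\ge p}x_{q,p',s_{p'}}$. Hence
$S\to A_{0,0}^{+1}\cdots A_{Q-1,0}^{+1}$ produces $V_x$, and the size so far is
$2PQB+Q$. For padding, let $Z_0$ be a terminal, add $Z_j\to Z_{j-1}Z_{j-1}$ for
$1\le j\le\log n$, and append to $\rhs(S)$ the symbols $Z_j$ selected by the binary
representation of $n-QB^P$. This adds at most $3\log n+1$ to the size.
\end{proof}

The next lemma says that no fixed function correlates with a random product of
this kind. All expectations are over uniform distributions.

\begin{lemma}\label{lem:moment}
Let $u:\iv B^N\to[-1,1]$. For $x\in\{\pm1\}^{N\times B}$, let
$f(x)=\E_s\big[u(s)\prod_{i\in\iv N}x_{i,s_i}\big]$. Then
$\E_x[f(x)^k]\le(k/B)^{kN/2}$ for every even $k\ge2$.
\end{lemma}
\begin{proof}
For independent $s^1,\ldots,s^k\in\iv B^N$, we have
\[
\E_x[f(x)^k]=\E_{s^1,\ldots,s^k}\Big[\prod_j u(s^j)\cdot
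\E_x\Big[\prod_{i,j}x_{i,s^j_i}\Big]\Big].
\]
The inner expectation is $1$ if, for every $i$, the values $s^1_i,\ldots,s^k_i$ can
be split into equal pairs. Otherwise it is $0$. There are at most $k^{k/2}$
pairings, and each works for a fixed $i$ with probability $B^{-k/2}$. Different
coordinates $i$ are independent and $|u|\le1$, so the bound follows.
\end{proof}

\begin{proposition}\label{prop:lb}
Let $\mu=e(1+M/Q)$. If a nondeterministic or bounded-error $(M,w,t)$-structure
supports \RA{} to all strings $V_x$, then
\[
t>\frac{P\log\frac{B}{2w}}{40\log(20\mu)}.
\]
\end{proposition}
\begin{proof}
Set $k=2w$ and suppose that the claim fails, that is,
$(k/B)^{P/20}\le(20\mu)^{-2t}$.

A \emph{view} is a set of at most $tQ$ cell addresses with a $w$-bit value for each
of them. There are at most $\binom{M+Q}{Q}\le\mu^Q$ sets of at most $Q$ addresses,
and hence at most $\Gamma=\mu^{tQ}$ sets of at most $tQ$ addresses. So there are at
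most $\Gamma2^{wtQ}$ views, and at most $\Gamma$ of them agree with any given memory
content.

Let $m=\lceil Q/10\rceil$. For an $m$-element set $J\subseteq\iv Q$, a
\emph{$J$-batch} $s$ consists of one query $(q,s_q)$ for each $q\in J$. We regard it
as an element of $\iv B^{mP}$. Below, we choose for each $J$ and each view $v$ a
function $u_{J,v}$ from $J$-batches to $\{-1,0,1\}$ that does not depend on $x$. For
any such choice, define
\[
f_{J,v}(x)=\E_s\Big[u_{J,v}(s)\prod_{q\in J}V_x[q,s_q]\Big],
\]
and call $x$ \emph{typical} if $|f_{J,v}(x)|<10^{-Q}/\Gamma$ for all $J$ and $v$. By
a union bound, Markov's inequality, and Lemma~\ref{lem:moment} with $N=mP$, the
fraction of arrays $x$ that are not typical is at most
\[
2^Q\Gamma2^{wtQ}\cdot(10^Q\Gamma)^k\cdot(k/B)^{kmP/2}
\le(4\mu)^{tQk}\cdot(10\mu)^{tQk}\cdot(20\mu)^{-2tQk}=10^{-tQk}\le\tfrac1{10}.
\]
Let $F_J(x)$ be the sum of $f_{J,v}(x)$ over the views $v$ that agree with the
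encoding of $V_x$. Then
\begin{equation}\label{eq:typical}
F_J(x)<10^{-Q}\qquad\text{for every typical $x$ and every $J$.}
\end{equation}

\emph{Nondeterministic structures.}
Suppose that each query of $s$ has an execution that reads only cells of $v$, sees
the values given by $v$, and returns a sign. Then fix one such execution per query
and let $u_{J,v}(s)$ be the product of the answers. Otherwise, let $u_{J,v}(s)=0$. If
$v$ agrees with the encoding of $V_x$, these answers are correct, so
$u_{J,v}(s)\prod_{q\in J}V_x[q,s_q]\in\{0,1\}$. For each $s$, the value $1$ is attained
by some such view, namely the union of the cells read by $m$ successful executions.
Thus $F_J(x)\ge1$ for all $x$, contradicting~\eqref{eq:typical}.

\emph{Bounded-error structures.}
We may assume that all answers are signs. Fix any seed. Let $u_{J,v}(s)$ be the
product of the answers to the queries of $s$ if, when run on the values in $v$, they
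together read exactly the cells of $v$. Otherwise, let $u_{J,v}(s)=0$. For each $s$,
exactly one view that agrees with the encoding of $V_x$ gives a non-zero value, and
that value is the product of the actual answers $a_x(q,s_q)$. The queries of a random
batch are independent, so
\[
F_J(x)=\prod_{q\in J}\beta_q(x),\qquad\text{where}\quad
\beta_q(x)=\E_{s_q}\big[a_x(q,s_q)\,V_x[q,s_q]\big].
\]
If $x$ is typical, then by~\eqref{eq:typical} at most $m-1<Q/10$ indices $q$ satisfy
$\beta_q(x)\ge\frac1{10}$, and so $\E_q[\beta_q(x)]\le\frac15$. Therefore
$\E_{x,q}[\beta_q(x)]\le\frac15+\frac1{10}<\frac13$ for every seed. However, success
probability $\frac23$ means that this quantity is at least $\frac13$ on average over
the seeds, a contradiction.
\end{proof}

It remains to choose $P$, $Q$, and $B$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\rho=\frac{Mw}{g\log n}$. The assumptions give $w\log n>4$ and
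$\log(w\log n)\le\frac1\epsilon\log\rho$. Set
$B=\lceil4w^{1+\epsilon}\rceil\le5w^{1+\epsilon}$. If $n/g<B$, then
$\log\frac ng\le\Oh(\log\rho)$ and $t\ge1$ suffices. Otherwise, set
\[
P=\lfloor\log_B\tfrac ng\rfloor\qquad\text{and}\qquad Q=\lfloor\tfrac{g}{4PB}\rfloor.
\]
Then $1\le P\le\frac12\log n$ and $4PB\le10w^{1+\epsilon}\log n\le g$, so
$Q\ge\max(1,\frac g{8PB})$. Moreover, $QB^P\le n$ and
$3PQB+4\log n\le\frac34g+\frac4{25}g\le g$. By Lemma~\ref{lem:grammar}, the assumed
structure supports \RA{} to all strings $V_x$, so Proposition~\ref{prop:lb} applies.

Since $\frac B{2w}\ge2w^\epsilon\ge B^{\Omega(1)}$, the numerator in that proposition
is $\Omega(P\log B)=\Omega(\log\frac ng)$. Since
$M/Q\le8PBM/g\le20\rho w^\epsilon\log^2n$, the denominator is $\Oh(\log\rho)$. This
proves the first inequality of the theorem. The second holds because
$Mw\ge g\log n\ge g\log\sigma$.
\end{proof}

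\section{Decomposing Run-Length Straight-Line Grammars}\label{sec:structure}

Fix an RLSLG of size $g$ for $T\in\iv\sigma^n$, and prepare it as in
Section~\ref{sec:prelim}. Let $\tau\ge2$ be a power of two. Until the final proof of
Theorem~\ref{thm:upper}, we assume $g,\sigma,\tau\le n^{\Oh(1)}$. Set
\[
b=\lceil\log_\sigma n\rceil,\qquad K=\lceil\tfrac n{gb}\rceil,\qquad L=Kb,
\]
so that $n/K\le gb$ and $n/L\le g$. Strings are \emph{packed}, with
$\lceil\log\sigma\rceil$ bits per character. Thus $\Oh(b)$ characters take
$\Oh(\log n)$ bits and can be copied in constant time.

\subsection{Explicit Variables}

\begin{definition}
A variable $A$ is \emph{explicit} if $\len A\le b$ or $\occ(A)\ge K$, and
\emph{implicit} otherwise.
\end{definition}

Children of explicit variables are explicit. Productions of implicit variables
contain no terminals.

\begin{lemma}\label{lem:explicit}
In $\Oh(g)$ time, we can build a packed string $W$ of length $\Oh(gb)$ and, for each
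explicit variable $A$, a position $\off(A)$ at which $\ex(A)$ occurs in $W$.
Afterwards, for any sequence $Y$ of $m$ runs of explicit variables, we can append
$\ex(Y)$ to $W$ in $\Oh(m+\len Y/b)$ time.
\end{lemma}
\begin{proof}
Let $W$ be the concatenation of the expansions of the explicit variables that have no
explicit parent. These variables form an antichain, and all other explicit variables
are their descendants. Those with $\len A\le b$ contribute at most $2gb$ characters.
The rest have $\occ(A)\ge K$ and contribute at most $n/K\le gb$ by
Observation~\ref{obs:anti}.

We write $W$ from left to right. To append a run $B^k$ when $B$ has not been met
before, we record the current position as $\off(B)$ and produce the first copy of
$\ex(B)$ by processing $\rhs(B)$ recursively. All other copies are taken from position
$\off(B)$, in blocks of $\Theta(b)$ characters. If $\len B<b$, we first form a block of
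$c=\lceil b/\len B\rceil$ copies by multiplying the $y$-bit encoding of $\ex(B)$ by
$(2^{cy}-1)/(2^y-1)$; we write this block repeatedly and truncate the last one. Apart
from the recursion, a run costs $\Oh(1)$ time plus $\Oh(1/b)$ per character written.
Each production is processed at most once, so both time bounds follow.
\end{proof}

\subsection{Levels}

For an implicit variable $A$, define its \emph{capped length}, \emph{potential}, and
\emph{level} by
\[
\ell(A)=\min(\len A,L),\qquad\varphi(A)=\occ(A)\cdot\frac L{\ell(A)},\qquad
\lvl(A)=\lfloor\log_\tau\varphi(A)\rfloor.
\]
Both factors of $\varphi(A)$ lie between $1$ and $K$, so $0\le\lvl(A)\le2\log_\tau K$.
Neither factor decreases from parent to child. Hence, if $A$ is an implicit descendant
of $R$, or $A=R$, then $\lvl(A)\ge\lvl(R)$ and
\begin{equation}\label{eq:key}
\max\left(\frac{\occ(A)}{\occ(R)},\ \frac{\ell(R)}{\ell(A)}\right)
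\le\frac{\varphi(A)}{\varphi(R)}<\tau^{1+\lvl(A)-\lvl(R)}.
\end{equation}
The first ratio will control the space, and the second the query time.

\begin{definition}
A \emph{head} is an implicit variable that has no parent on its own level. For a head
$R$, the sequence $\fl(R)$ is obtained from $\rhs(R)$ as follows: while there is a run
$B^k$ with $B$ implicit and $\lvl(B)=\lvl(R)$, replace it by $k$ copies of $\rhs(B)$.
\end{definition}

Thus $\fl(R)$ expands to $\ex(R)$, and each of its variables is explicit or has a larger
level than $R$.

\begin{lemma}\label{lem:flat}
The heads have the following properties.
\begin{enumerate}
\item[(a)] The sequences $\fl(R)$ have $\Oh(g\tau)$ runs in total.
\item[(b)] For each implicit variable $A$, there is a head $\head(A)$ on the level of
$A$ and a position $\off(A)$ at which $\ex(A)$ occurs in $\ex(\head(A))$.
\item[(c)] The sum of $\len R/\ell(R)$ over all heads $R$ is $\Oh(g)$.
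\end{enumerate}
The objects in (a) and (b) can be computed in $\Oh(g\tau)$ time.
\end{lemma}
\begin{proof}
Levels are monotone, so a path between two variables of the same level stays on that
level. Hence the heads of each level form an antichain.

(a) Fix an implicit variable $A$. For a head $R$ on the level of $A$, let $c_R$ be the
number of nodes labeled $A$ in the subtree of a node labeled $R$. This is the number of
times $\rhs(A)$ is used in forming $\fl(R)$. By Observation~\ref{obs:anti},
\[
\sum_R c_R\cdot\occ(R)\le\occ(A).
\]
Whenever $c_R>0$, inequality~\eqref{eq:key} gives $\occ(R)>\occ(A)/\tau$. Therefore
$\sum_Rc_R<\tau$, that is, each production is used fewer than $\tau$ times overall.

(b) Starting from $A$, move to a parent on the same level for as long as one exists.
The walk ends at a head $R$ with $c_R>0$.

(c) Each head with $\len R\le L$ contributes $1$. A longer head on level $j$ has
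$\occ(R)=\varphi(R)\ge\tau^j$. By Observation~\ref{obs:anti}, such heads have total
length at most $n/\tau^j$, so they contribute at most $n/(L\tau^j)\le g/\tau^j$. The sum
over $j\ge0$ is at most $2g$.

The levels and heads can be found in $\Oh(g)$ time. We generate each $\fl(R)$ by
recursive expansion from left to right, keeping track of the current position in
$\ex(R)$. We record $\head(A)$ and $\off(A)$ when $\rhs(A)$ is first used. By the count
in (a), this takes $\Oh(g\tau)$ time.
\end{proof}

\section{Upper Bound for \RA{}}\label{sec:ub}

We need to locate a position in $\fl(R)$. The search should be fast when it ends in a
long run, and it may stop once only $b$ characters remain.

\begin{lemma}\label{lem:search}
Let $X$ be a sequence of $m$ runs, and let $\ell\le\len X$ be a positive integer. In
$\Oh(m\tau+\len X/\ell)$ time, we can select disjoint fragments of $X$ of length at most
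$b$ each, called \emph{short gaps}, and build a structure of $\Oh(m\tau+\len X/\ell)$
integers for the following query. Given $i\in\iv{\len X}$, return a run or a short gap
$Y$ that covers position $i$ of $\ex(X)$, along with the corresponding position in
$\ex(Y)$. The query time is
\[
\Oh\left(\max\left(1,\ \log_\tau\frac{\ell}{\max(b,\len Y)}\right)\right).
\]
\end{lemma}
\begin{proof}
We build a tree whose nodes are fragments $Z$ of $X$, each consisting of whole runs. The
root is $X$ and has \emph{step} $s=\ell$. Every other node has step
$s=\lceil\len Z/\tau\rceil$. The \emph{samples} of a node are the multiples of $s$ in
$\iv{\len Z}$. Mark every run of $Z$ that covers a sample, and also the middle run of $Z$
(by count). The maximal fragments of unmarked runs are \emph{gaps}. Gaps of length at
most $b$ are short, and the others become the children of $Z$. The node stores its marked
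runs and gaps in one left-to-right list, with their starting positions. It also stores,
for each sample, a pointer to the entry covering it.

To locate position $i$ in a node, start at the entry covering the sample
$s\lfloor i/s\rfloor$ and move right. At most four moves are needed: to a gap, the middle
run, another gap, and the run covering the next sample. If the entry covering $i$ is a
child, continue in it; otherwise, return the entry. A gap covers no sample, so its length
is at most $s-1$. Hence a node at depth $d\ge1$ has length less than $\ell/\tau^{d-1}$. If
the search returns $Y$ from such a node, the length of the node is also at least
$\max(b,\len Y)$. This proves the query bound.

Each node marks a run, and no run is marked twice, so there are at most $m$ nodes. The
root has $\Oh(\len X/\ell)$ samples and the other nodes have at most $\tau$ each, which
gives the size bound. One scan of $X$ computes the starting positions of all runs and
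builds the root in $\Oh(m+\len X/\ell)$ time. Any other node is built with at most $\tau$
binary searches among its own runs. A child has at most half as many runs as its parent.
So the nodes with at least $2^j$ and fewer than $2^{j+1}$ runs are disjoint, and there are
at most $m/2^j$ of them. The binary searches thus take
$\Oh\big(\sum_{j\ge0}\tau(j+1)m/2^j\big)=\Oh(m\tau)$ time.
\end{proof}

\begin{theorem}\label{thm:ra}
In $\Oh(g\tau^2)$ time, we can build a data structure of $\Oh(g\tau^2\log n)$ bits that
answers \RA{} queries to $T$ in $\Oh(1+\log_\tau K)$ time.
\end{theorem}
\begin{proof}
Apply Lemmas~\ref{lem:explicit} and~\ref{lem:flat}. For each head $R$, apply
Lemma~\ref{lem:search} to $X=\fl(R)$ and $\ell=\ell(R)$, and call the resulting query
$\mathsf{search}_R$. By parts (a) and (c) of Lemma~\ref{lem:flat}, this takes
$\Oh(g\tau^2)$ time and integers in total. A short gap $Y$ contains only explicit
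variables, so we append $\ex(Y)$ to $W$ and record its position $\off(Y)$. The short gaps
have $\Oh(g\tau)$ runs altogether, so this adds $\Oh(g\tau)$ time and $\Oh(g\tau b)$
characters. All stored integers and pointers have $\Oh(\log n)$ bits, and we pack them
into fields of fixed width.

\begin{algorithm}[ht]
\caption{Retrieving $T[i]$}\label{alg:ra}
$A\gets S$\;
\While{$A$ is implicit}{
  $(Y,i)\gets\mathsf{search}_{\head(A)}(\off(A)+i)$\;
  \lIf{$Y$ is a short gap}{\Return $W[\off(Y)+i]$}
  $(A,i)\gets(B,\ i\bmod\len B)$, where $Y=B^k$\;
}
\Return $W[\off(A)+i]$\;
\end{algorithm}

Algorithm~\ref{alg:ra} answers a query. It is correct because the character $\ex(A)[i]$ is
the same each time the loop condition is tested. Every iteration except the last moves
from $A$ to an implicit variable $B$ of $\fl(R)$, where $R=\head(A)$, so
$\lvl(B)>\lvl(R)=\lvl(A)$. By~\eqref{eq:key},
\[
\log_\tau\frac{\ell(R)}{\max(b,\len Y)}\le\log_\tau\frac{\ell(R)}{\ell(B)}
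<1+\lvl(B)-\lvl(A).
\]
The iteration therefore takes $\Oh(\lvl(B)-\lvl(A))$ time. These costs telescope to
$\Oh(\log_\tau K)$. The last iteration takes $\Oh(1+\log_\tau\frac Lb)=\Oh(1+\log_\tau K)$
time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}, for SLGs and RLSLGs]
Let $\rho=\frac{Mw}{g\log n}>1$, and choose a power of two $\tau\ge2$ with
$\rho\le\tau^2\le\Oh(\rho)$. Suppose first that $\sigma\le n$. Then $g\rho<n$, so
Theorem~\ref{thm:ra} applies. It gives construction time $\Oh(g\rho)=\Oh(\frac{Mw}{\log n})$
and $\Oh(Mw)$ bits, which is $\Oh(M)$ words. Moreover,
\begin{equation}\label{eq:K}
K\le\left\lceil\frac{n\log\sigma}{g\log n}\right\rceil\le2\rho\cdot\frac{n\log\sigma}{Mw},
\qquad\text{so}\qquad
\log_\tau K\le3+2\cdot\frac{\log\frac{n\log\sigma}{Mw}}{\log\rho},
\end{equation}
which is the required query time.

If $\sigma>n$, we number the at most $g$ terminal runs of the input grammar and replace
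each terminal by the number of its run. A table of $\Oh(g\log\sigma)\le\Oh(Mw)$ bits
translates the answers back. From $g\log\sigma\le\Oh(Mw)$ and $Mw<n\log\sigma$, we see that
$g$ and the new alphabet size are $\Oh(n)$. We have $K\le\lceil n/g\rceil$,
so~\eqref{eq:K} still holds. If $\tau\le2n$, we conclude as before. Otherwise, we lower
$\tau$ to a power of two in $(n,2n]$, and the query time is constant because $K\le n$.
\end{proof}

\begin{thebibliography}{SNYI25}\small

\bibitem[BCPT15]{BCPT15}
D.~Belazzougui, P.~H. Cording, S.~J. Puglisi, and Y.~Tabei.
Access, rank, and select in grammar-compressed strings. \emph{ESA}, 2015.

\bibitem[BLR+15]{BLR15}
P.~Bille, G.~M. Landau, R.~Raman, K.~Sadakane, S.~R. Satti, and O.~Weimann.
Random access to grammar-compressed strings and trees. \emph{SIAM J. Comput.}, 2015.

\bibitem[DK26]{DK26}
A.~Duyster and T.~Kociumaka.
Random access in grammar-compressed strings: Optimal trade-offs in almost all parameter
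regimes. arXiv:2602.10864, 2026.

\bibitem[FW93]{FW93}
M.~L. Fredman and D.~E. Willard.
Surpassing the information theoretic bound with fusion trees.
\emph{J. Comput. Syst. Sci.}, 1993.

\bibitem[Gan21]{G21}
M.~Ganardi.
Compression by contracting straight-line programs. \emph{ESA}, 2021. arXiv:2107.00446.

\bibitem[GJL21]{GJL21}
M.~Ganardi, A.~Je\.z, and M.~Lohrey.
Balancing straight-line programs. \emph{J. ACM}, 2021. arXiv:1902.03568.

\bibitem[LWY20]{LWY20}
K.~G. Larsen, O.~Weinstein, and H.~Yu.
Crossing the logarithmic barrier for dynamic Boolean data structure lower bounds.
\emph{SIAM J. Comput.}, 2020.

\bibitem[MT93]{MT93}
K.~Mehlhorn and A.~Tsakalidis.
Dynamic interpolation search. \emph{J. ACM}, 1993.

\bibitem[Pat11]{P11}
M.~P\u{a}tra\c{s}cu.
Unifying the landscape of cell-probe lower bounds. \emph{SIAM J. Comput.}, 2011.

\bibitem[PT09]{PT09}
M.~P\u{a}tra\c{s}cu and M.~Thorup.
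Higher lower bounds for near-neighbor and further rich problems.
\emph{SIAM J. Comput.}, 2009.

\bibitem[Raz05]{Raz05}
R.~Raz.
Extractors with weak random seeds. \emph{STOC}, 2005.

\bibitem[SNYI25]{SNYI25}
H.~Shibata, Y.~Nakashima, Y.~Yamaguchi, and S.~Inenaga.
LZBE: an LZ-style compressor supporting $O(\log n)$-time random access.
arXiv:2506.20107, 2025.

\bibitem[TI24]{TI24}
A.~Takasaka and T.~I.
Space-efficient SLP encoding for $O(\log N)$-time random access.
\emph{SPIRE}, 2024. arXiv:2406.15011.

\bibitem[VY13]{VY13}
E.~Verbin and W.~Yu.
Data structure lower bounds on random access to grammar-compressed strings.
\emph{CPM}, 2013.

\bibitem[WY14]{WY14}
Y.~Wang and Y.~Yin.
Certificates in data structures. \emph{ICALP}, 2014.

\end{thebibliography}
\end{document}
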